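\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Text}[Theorem]{}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\D}{\mathbf D}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator*{\colim}{colim}

\title{The representation theorem for higher semi-abelian categories}
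\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a small pointed $(n+1,1)$-category is exact and protomodular if and only if it is equivalent to the category of those $n$-groupoids, internal to an ordinary semi-abelian variety, whose homotopy objects lie in a fixed weak Serre subcategory. The same holds for $\infty$-categories whose objects are truncated. The proof also presents the models of any pointed homotopy-coherent algebraic theory as simplicial algebras of an ordinary variety, subject to one equation on $\pi_0$.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{MMV}, S.~Mantovani, G.~Metere and E.M.~Vitale attach a six-term sequence to every functor between groupoids internal to a suitable pointed regular category. Their snail lemma, which asserts its exactness for proper groupoids, contains the sequences of Gabriel--Zisman \cite{GZ} and Brown \cite{Br}, and it extends to fractions of internal functors \cite{JMMV}. A second approach to two-dimensional homological algebra starts from structures whose axioms hold only up to coherent isomorphism, such as symmetric categorical groups, and abstracts their exactness properties \cite{Du,St}. The two approaches agree for categorical groups, since monoidal functors are fractions of internal functors in groups \cite{Vi}. They appear to separate immediately afterwards, because groupoids in abelian groups give only the strictly commutative symmetric categorical groups. This raises the question of how much of higher-dimensional homological algebra can be reached with internal groupoids.

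We show that every small exact and protomodular higher category is reached, provided that its objects are truncated and that it is pointed. For a semi-abelian variety $\cV$ and a weak Serre subcategory $\cA$, let $\D_n(\cV;\cA)$ be the $(n+1,1)$-category of internal $n$-groupoids of $\cV$ with homotopy objects in $\cA$, weak equivalences being inverted. Theorem \ref{main} says that the small pointed, exact, protomodular $(n+1,1)$-categories are precisely the small categories of this form. Here $\cV$ is a variety in the most classical sense: it has one sort, finitary operations and strict equations. The paper is arranged as follows. Section 2 fixes the definitions and proves that $\D_n(\cV;\cA)$ satisfies the axioms. In Section 3 we replace a pointed homotopy-coherent algebraic theory by an ordinary variety together with a subvariety. In Section 4 we embed a small homological $\infty$-category with truncated objects into the models of such a theory. Section 5 proves that, in the exact case, the image is closed under extensions, and deduces the representation theorem. Section 6 applies the results to the snail lemma, to braided and symmetric categorical groups, and to t-structures.

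The closest earlier work is that of G.~Stefanich \cite{St}. He extends Barr's embedding theorem \cite{Ba1} to regular $\infty$-categories, with a category of space-valued functors as target, and he embeds abelian $(n,1)$-categories into modules over a ring spectrum. The first target is not protomodular, and the second is itself defined by higher coherence data. In dimension one, P.-A.~Jacqmin \cite{Ja} embeds regular Mal'tsev categories conservatively into powers of an essentially algebraic category. Even for abelian $(2,1)$-categories our result is of a different kind: all coherence data disappear from the base, at the price of a base which is in general necessarily non-abelian (see \ref{nonab}). In this respect it resembles McDuff's theorem that every connected homotopy type is the classifying space of a discrete monoid \cite{McD}.

Several known ideas enter the proofs. Lemma \ref{acyclic} adapts the use of injective objects in Grothendieck's theory of test categories \cite{Ci}, together with an argument of the kind found in \cite{Ta}. The free construction in Lemma \ref{adjoin} is patterned on algebraically fibrant objects \cite{Ni}. Proposition \ref{proj} is related to Barr's theorem on effective unions \cite{Ba2}, and its induction on cardinalities is in the spirit of \cite{LRV}. The comparison of extensions in a category and in its pro-completion goes back, in the abelian case, to Oort \cite{Oo}.

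A word on terminology. The usual definition of a semi-abelian category also asks for binary coproducts. We do not need them, but when they exist they are respected (Proposition \ref{colimits}). Internal $n$-groupoids are meant in the weak, simplicial sense; for $n=1$ they can be taken to be the strict groupoids of \cite{MMV}. We use the language of \cite{HTT}, so that limits and colimits are homotopy limits and colimits and kernels are homotopy fibres. Composition is written from right to left.

\section{Preliminaries on homological $\infty$-categories and internal groupoids}

\begin{Text}\label{conn}
We write $\cS$ for the $\infty$-category of spaces. A map of spaces is \emph{$k$-connected} ($k\ge-2$) if all its fibres are $k$-connected. Thus every map is $(-2)$-connected, and $(-1)$-connected means surjective on $\pi_0$. We use the following standard facts.
\begin{enumerate}
\item If $qp$ is an equivalence, then $p$ is $k$-connected if and only if $q$ is $(k+1)$-connected.
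\item If $p$ and $qp$ are $k$-connected, so is $q$.
\item A map of simplicial spaces which is an equivalence in degree $0$ and $k$-connected in all degrees has a $(k+1)$-connected realization (see \cite{ERW}).
\item For fixed $m$, totalizations of cosimplicial $m$-truncated spaces commute with filtered colimits.
\end{enumerate}
\end{Text}

\begin{Definition}
Following \cite{St}, a finitely complete $\infty$-category $\cC$ is \emph{regular} if \v Cech nerves have realizations and these are stable under pullback. Every arrow then factors as a \emph{cover} (an effective epimorphism) followed by a monomorphism, and the covers are the arrows which factor through no proper subobject. A functor is \emph{regular} if it preserves finite limits and covers. A regular $\cC$ is:
\begin{enumerate}
\item \emph{exact of level $n$}, for $0\le n<\omega$, if all its objects are $n$-truncated and every groupoid object $X_\bullet$ with $X_1\to X_0\times X_0$ an $(n-1)$-truncated arrow is the \v Cech nerve of a cover;
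\item \emph{exact of level $\omega$} if each object is truncated and every groupoid object is the \v Cech nerve of a cover;
\item \emph{homological} if it is pointed and \emph{protomodular}: for every arrow $E\to B$ with a section, no proper subobject of $E$ contains both the kernel and the section.
\end{enumerate}
\end{Definition}

Level $n$ gives the exact $(n+1,1)$-categories, and level $0$ gives the Barr-exact categories. An additive regular $\infty$-category is homological, because there $E$ is the direct sum of $B$ and the kernel.

\begin{Lemma}\label{five}
In a homological $\infty$-category, let $u\colon X\to X'$ be an arrow over $B$, and suppose that $X\to B$ is a cover. Let $u_0\colon F\to F'$ be the induced arrow between the kernels of $X\to B$ and $X'\to B$.
\begin{enumerate}
\item If $u_0$ is a cover, so is $u$.
\item If $u_0$ is an equivalence and $u$ is truncated, then $u$ is an equivalence.
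\end{enumerate}
\end{Lemma}

\begin{proof}
1. Being a cover can be tested after pullback along a cover. Pulling back along $X\to B$, we may therefore assume that $X\to B$ has a section. The image of $u$ then contains $F'$ and a section of $X'\to B$, so it is $X'$.

2. We use induction on an integer $m\ge-2$ such that $u$ is $m$-truncated, the case $m=-2$ being trivial. The diagonal $X\to X\times_{X'}X$ lies over $B$, is $(m-1)$-truncated and is an equivalence on kernels. It is therefore an equivalence. So $u$ is a monomorphism, and it is a cover by 1.
\end{proof}

\begin{Text}\label{theories}
A \emph{theory} is an $\infty$-category $T$ with finite products whose objects are the powers $U^k$, $k\ge0$, of a chosen object. Its models are the product-preserving functors $T\to\cS$, and they form an $\infty$-category $\Mod(T)$. We also write $U\colon\Mod(T)\to\cS$ for the underlying space. Limits, sifted colimits and ($k$-connected, $k$-truncated)-factorizations of models are computed on underlying spaces. In particular $\Mod(T)$ is regular, its covers are the arrows surjective on $\pi_0$, and its groupoid objects are effective. A morphism of theories $\varphi\colon T'\to T$ gives a restriction functor $\varphi^*\colon\Mod(T)\to\Mod(T')$, with left adjoint $\varphi_!$.

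Theories are recognized as follows (\cite[5.5.8.22]{HTT}, see also \cite[Appendix B]{GGN}). Suppose that $\cM$ has sifted colimits, that $U\colon\cM\to\cS$ is conservative and preserves them, and that each $U^k$ is corepresentable. Then $\cM\simeq\Mod(T)$, where $T$ consists of the functors $U^k$. Moreover, every functor $\Mod(T)\to\Mod(T')$ over $\cS$ is restriction along a morphism of theories.

We call $T$ \emph{pointed} if $\Mod(T)$ has a zero object. A pointed theory is \emph{protomodular} if it has operations $\alpha_1,\dots,\alpha_r$ and $\theta$ such that
\begin{equation}\label{BJ}
\alpha_i(x,x)\simeq0,\qquad \theta(\alpha_1(x,y),\dots,\alpha_r(x,y),y)\simeq x.
\end{equation}
No coherence is required of these homotopies.
\end{Text}

\begin{Text}
A variety $\cV$ is the same thing as a theory with discrete mapping spaces, and we use one letter for both. We write $\D(\cV)$ for its $\infty$-category of models in $\cS$. This is the localization of the category of simplicial $\cV$-algebras at the weak equivalences (\cite{Bad}, \cite[5.5.9]{HTT}). The homotopy objects $\pi_kX=\pi_0\Omega^kX$ of a model of a pointed variety are $\cV$-algebras.

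By \cite{BJ}, a pointed variety is semi-abelian exactly when it has terms satisfying (\ref{BJ}). In that case it has a Mal'tsev term, so every surjective homomorphism of simplicial algebras is a Kan fibration \cite{JP}. In particular every simplicial algebra is a Kan complex, that is, an internal $\infty$-groupoid. We write $\D_n(\cV)$ for the $n$-truncated objects of $\D(\cV)$, the \emph{internal $n$-groupoids}, and $\D_\omega(\cV)$ for the union of the $\D_n(\cV)$.
\end{Text}

\begin{Text}\label{fractions}
Let $\Grpd(\cV)$ be the 2-category of strict internal groupoids, and let $\Sigma$ be the class of weak equivalences, which has a right calculus of fractions \cite{Vi}. The nerve induces a biequivalence $\Grpd(\cV)[\Sigma^{-1}]\simeq\D_1(\cV)$. The arrows of the left-hand side are the fractors of \cite{MMV0}.
\end{Text}

\begin{proof}
The 2-category $\D_1(\cV)$ consists of product-preserving pseudofunctors from the theory to groupoids, pseudonatural transformations and modifications. The nerve sends $\Sigma$ to equivalences. By \cite[Proposition 24]{Pr}, it suffices to check that it is essentially surjective, that it is bijective on 2-cells, and that every arrow $f\colon\mathbb A\to\mathbb B$ between nerves becomes isomorphic to an internal functor after composition with a member of $\Sigma$. The first condition holds because the fundamental groupoid of a simplicial algebra is an internal groupoid. The second holds because modifications between internal functors are internal natural transformations. For the third, the groupoid of triples $(a,b,f(a)\cong b)$ is a strict internal groupoid, its two projections are internal functors, and the projection to $\mathbb A$ is in $\Sigma$.
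\end{proof}

\begin{Definition}
A full subcategory $\cA$ of a semi-abelian variety $\cV$ is a \emph{weak Serre subcategory} if it is closed under finite limits and contains the third term of a short exact sequence whenever it contains the other two. For $n\le\omega$, we let $\D_n(\cV;\cA)$ be the full subcategory of those $X\in\D_n(\cV)$ such that $\pi_kX\in\cA$ for all $k$.
\end{Definition}

\begin{Proposition}\label{easy}
The $\infty$-category $\D_n(\cV;\cA)$ is homological and exact of level $n$, and its inclusion in $\D(\cV)$ is regular.
\end{Proposition}

\begin{proof}
Subobjects of $E\in\D(\cV)$ correspond to subalgebras of $\pi_0E$. If $K$ is the kernel of $E\to B$, then $\pi_0K$ maps onto the kernel of $\pi_0E\to\pi_0B$. Hence $\D(\cV)$ is homological, because $\cV$ is.

The subcategory $\cA$ contains the images of its arrows. It follows that it contains the middle term of any exact sequence $A_1\to A_2\to M\to A_3\to A_4$ with all $A_i\in\cA$. Let $K$ be the kernel of $E\to B$ in $\D(\cV)$. By the long exact homotopy sequence, $K$ has homotopy objects in $\cA$ if $E$ and $B$ do. If $E\to B$ is a cover and any two of $K,E,B$ have homotopy objects in $\cA$, so does the third.

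Consider $X\to Z\leftarrow Y$ in $\D_n(\cV;\cA)$. The image $X'$ of $X\times_ZY\to X$ lies in $\D_n(\cV;\cA)$, since $\pi_0X'$ is the inverse image of the image of $\pi_0Y\to\pi_0Z$. The cover $X\times_ZY\to X'$ has the same kernel as $Y\to Z$. So $\D_n(\cV;\cA)$ is closed under finite limits. It is also closed under images. Finally, let $X_\bullet$ be a groupoid object as in the definition of exactness. Its realization lies in $\D_n(\cV)$, and the cover $X_0\to|X_\bullet|$ has the same kernel as a face $X_1\to X_0$. Hence $|X_\bullet|\in\D_n(\cV;\cA)$.
\end{proof}

The next lemma is a familiar property of Mal'tsev theories; see \cite{BP} for their general study.

\begin{Lemma}\label{realization}
Let $\cV$ be semi-abelian and let $A_\bullet\to B_\bullet\leftarrow C_\bullet$ be simplicial objects of $\D(\cV)$ such that every $A_j\to B_j$ is a cover. Then $|A_\bullet\times_{B_\bullet}C_\bullet|\simeq|A_\bullet|\times_{|B_\bullet|}|C_\bullet|$.
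\end{Lemma}

\begin{proof}
By \cite[4.2.4.4]{HTT}, we may represent the diagram by bisimplicial algebras, with each $A_j\to B_j$ a Kan fibration. These fibrations are surjective on $\pi_0$, hence surjective. So the induced map of diagonals is surjective, and thus a Kan fibration. The claim follows because the diagonal computes realizations and preserves strict pullbacks.
\end{proof}

\section{The strictification theorem for pointed theories}

All theories and varieties in this section are pointed.

\begin{Text}\label{functors}
By a \emph{$\cV$-functor} we mean a functor $Y$ from finitely generated free $\cV$-algebras to $\cS$ such that $Y(0)$ is contractible. It is canonically pointed. It is \emph{discrete} if its values are sets. The representable $\cV$-functors are the $U^k$, and $U^0=*$.

Every $Y$ extends uniquely to a functor $\D(\cV)\to\cS$ preserving sifted colimits, still written $Y$. For fixed $X\in\D(\cV)$, the assignment $Y\mapsto Y(X)$ is the colimit-preserving extension of $X$ to presheaves on the theory. It preserves finite products, because $X$ does and products distribute over colimits. If $X$ is a free algebra on any set, then $Y(X)$ is a filtered colimit of values of $Y$.

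A map of $\cV$-functors is a \emph{trivial fibration} if it has the right lifting property with respect to all monomorphisms of discrete $\cV$-functors. Trivial fibrations are stable under composition and pullback. They are objectwise surjective on $\pi_0$, as one sees by lifting against $*\to U^k$. Monomorphisms of discrete $\cV$-functors are generated, under pushouts and transfinite composition, by the set of those whose codomain is a quotient of some $U^k$. Pushouts of sets along injections, and filtered colimits of sets, are also colimits in $\cS$. The small object argument therefore gives:
\begin{quote}
$(*)$ every map $A\to Y$ with $A$ discrete factors as a monomorphism $A\to R$, with $R$ discrete, followed by a trivial fibration $R\to Y$.
\end{quote}
We say that a unary term $s$ \emph{has no zeros} if $s(x)=0$ implies $x=0$ in every free algebra.
\end{Text}

\begin{Lemma}\label{acyclic}
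Let $X\in\D(\cV)$, and suppose that some unary term $s$ with no zeros vanishes identically on $\pi_0X$. Then every trivial fibration $Z\to Y$ induces an equivalence $Z(X)\to Y(X)$.
\end{Lemma}

\begin{proof}
\hfill

$\bullet$ \emph{The case $J\to*$, with $J$ discrete.} The two axes and the diagonal of $J\times J$ meet pairwise in the base point. By the lifting property there is $m\colon J\times J\to J$ with $m(x,0)=m(0,x)=0$ and $m(x,x)=x$. For $k\ge1$ and $a\in\pi_k(J(X),0)$, we get $a=m(a,a)=m(a,0)\,m(0,a)=0$.

It remains to show that $J(X)$ is connected. Each component contains a point $j(x)$, with $j\colon U^k\to J$ and $x\in(UX)^k$. Consider the monomorphisms $e_0,e_1\colon U^k\to U^{2k}$ given by
\begin{equation}\label{e01}
e_0(x)=(x,0),\qquad e_1(x)=(x,s(x_1),\dots,s(x_k)).
\end{equation}
Since $s$ has no zeros, their images meet only in the base point. So there is $j'\colon U^{2k}\to J$ with $j'e_1=j$ and $j'e_0=0$. Since $s$ vanishes on $\pi_0X$, the points $e_0(x)$ and $e_1(x)$ are in the same component. Hence $j(x)$ is in the component of $0$.

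$\bullet$ \emph{The case where $Z$ and $Y$ are discrete.} By $(*)$, we can embed $Z$ in a discrete $J$ such that $J\to*$ is a trivial fibration. The monomorphism $Z\to Y\times J$ has a retraction over $Y$. So $Z(X)\to Y(X)$ is a retract of the projection $Y(X)\times J(X)\to Y(X)$, which is an equivalence.

$\bullet$ \emph{The general case.} We prove by induction on $k\ge-2$ that all trivial fibrations become $k$-connected at $X$. Suppose that this holds for $k$.

First let $q\colon Z\to R$ be a trivial fibration with $R$ discrete. Choose a trivial fibration $p\colon R'\to Z$ with $R'$ discrete. At $X$, the map $qp$ is an equivalence and $p$ is $k$-connected. By \ref{conn}.1, $q$ becomes $(k+1)$-connected, and any section of $q$ becomes $k$-connected.

Next let $R\to Y$ be a trivial fibration with $R$ discrete, and let $C_\bullet$ be its \v Cech nerve, so that $|C_\bullet|=Y$. The diagonal $R\to C_j$ is a section of a projection $C_j\to R$, which is a trivial fibration. Thus $R(X)\to C_j(X)$ is $k$-connected for all $j$, and it is an equivalence for $j=0$. By \ref{conn}.3, the map $R(X)\to|C_\bullet(X)|=Y(X)$ is $(k+1)$-connected.

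Finally, for an arbitrary trivial fibration $Z\to Y$, choose a trivial fibration $R\to Z$ with $R$ discrete. Both $R\to Z$ and $R\to Y$ become $(k+1)$-connected, and \ref{conn}.2 completes the induction.
\end{proof}

For a morphism $\varphi\colon\cV\to T$, we write $Y_\varphi$ for the $\cV$-functor $U\varphi_!$, and $\eta\colon U\to Y_\varphi$ for the unit.

\begin{Lemma}\label{adjoin}
Let $U\subseteq R$ be a monomorphism of discrete $\cV$-functors. There are a variety $\cV'$, a morphism $i\colon\cV\to\cV'$ and a map $\rho\colon R\to Y_i$ extending the unit, with the following properties.
\begin{enumerate}
\item Free $\cV'$-algebras are free as $\cV$-algebras.
\item For every $\varphi\colon\cV\to T$ and every $p\colon R\to Y_\varphi$ extending the unit, there is $\varphi'\colon\cV'\to T$ with $\varphi'i\simeq\varphi$, such that $p$ is homotopic to $R\xrightarrow{\rho}Y_i\to Y_\varphi$.
\end{enumerate}
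\end{Lemma}

\begin{proof}
Let $\cM$ be the $\infty$-category of objects $Z\in\D(\cV)$ equipped with a map $h_Z\colon R(Z)\to UZ$ and a homotopy between its restriction to $UZ$ and the identity. Since $R$ and $U$ preserve sifted colimits, $\cM$ has sifted colimits, and they are preserved by the conservative forgetful functor $\cM\to\D(\cV)$. We compute the free object of $\cM$ on a free algebra $X_0$.

We construct inclusions of free factors $X_0\to X_1\to\cdots$ between free algebras, together with compatible maps $h_j\colon R(X_j)\to UX_{j+1}$ extending the inclusions $UX_j\to UX_{j+1}$. For $j\ge1$, the inclusion $X_{j-1}\to X_j$ has a retraction, because $\cV$ is pointed. Hence $R(X_{j-1})$ is a subset of $R(X_j)$ which meets $UX_j$ exactly in $UX_{j-1}$. Put
$$A_0=UX_0,\qquad A_j=UX_j\cup R(X_{j-1})\subseteq R(X_j).$$
This union is a pushout over $UX_{j-1}$, in sets and in spaces. So the identity and $h_{j-1}$ define $a_j\colon A_j\to UX_j$; we take $a_0=\id$. Let $X_{j+1}$ be obtained from $X_j$ by adding a free generator for each element of $R(X_j)\setminus A_j$. Let $h_j$ agree with $a_j$ on $A_j$ and send each remaining element to its generator. The colimit $X_\infty$ is a free algebra, and the $h_j$ make it an object of $\cM$.

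Fix $Z\in\cM$. Put $H_0=\Map(X_0,Z)$. Let $H_{j+1}$ be the space of maps $f\colon X_{j+1}\to Z$ equipped with a homotopy $fh_j\simeq h_ZR(f|_{X_j})$ which extends the homotopy on $UX_j$ supplied by the structure of $Z$. Then $\Map_{\cM}(X_\infty,Z)=\lim H_j$. A point of $H_j$, with underlying map $f$, determines a homotopy $fa_j\simeq h_ZR(f)$ on $A_j$. To lift this point to $H_{j+1}$ is to choose, for each $\xi\in R(X_j)\setminus A_j$, a point of $UZ$ with a path to $h_ZR(f)(\xi)$. The space of such choices is contractible. Hence $\Map_{\cM}(X_\infty,Z)\simeq\Map(X_0,Z)$.

By \ref{theories}, $\cM$ is the $\infty$-category of models of a theory $\cV'$ under $\cV$. Its free models are the discrete objects $X_\infty$, so $\cV'$ is a variety and 1 holds. It is pointed, since $X_0=0$ gives $X_\infty=0$.

For any $\varphi$, the adjunction $\varphi_!\dashv\varphi^*$ identifies transformations $R\to U\varphi_!$ with transformations $R\varphi^*\to U$. Those extending the unit correspond to retractions. Let $\rho$ correspond to $h\colon Ri^*\to U$. A map $p$ as in 2 corresponds to a natural retraction $R\varphi^*\to U$, that is, to a lifting of $\varphi^*$ to $\cM$. This lifting is restriction along some $\varphi'$, and the retraction is $h\varphi'^*$. Transposing back gives the required factorization of $p$.
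\end{proof}

\begin{Text}\label{tower}
Let $T$ be a theory. Let $\cV_0$ be the variety with a constant $0$, a binary operation $d$ and the equation $d(x,x)=0$. The elements of its free algebras are the terms with no subterm $d(t,t)$. In these algebras, therefore, $d(x,y)=d(x',y)$ implies $x=x'$. In particular $s(x)=d(x,0)$ has no zeros. Since $T$ is pointed, it receives a morphism from the theory of pointed sets. Sending $d$ to $0$, we obtain $\varphi_0\colon\cV_0\to T$ with $\varphi_0(s)\simeq0$.

If $T$ receives a morphism from the theory of groups, there is a second choice. We let $\cV_0$ be the variety of groups with a unary operation $s$ such that $s(0)=0$, and we send $s$ to $0$. Again $s$ has no zeros: a free algebra is a free group having among its generators a symbol $s(w)$ for each element $w\ne0$.

Given $\varphi_j\colon\cV_j\to T$, use $(*)$ to factor the unit as
$$U\subseteq R_j\xrightarrow{p_j}Y_{\varphi_j}$$
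with $R_j$ discrete and $p_j$ a trivial fibration. Lemma \ref{adjoin} gives $\cV_{j+1}$, $\rho_j$ and $\varphi_{j+1}$. Let $\varphi\colon\cV\to T$ be the colimit of the $\varphi_j$, for $j<\omega$. Then $\cV$ is a pointed variety. Free $\cV_j$-algebras are free over $\cV_0$, so $s$ has no zeros in any $\cV_j$.

The construction provides terms as follows.
\begin{quote}
$(**)$ Let $S\subseteq U^k$ be a sub-$\cV_j$-functor, let $a\colon S\to U$ be a map, and let $b\colon U^k\to Y_{\varphi_j}$ be an operation of $T$ with $b|_S\simeq\eta a$. Then $\cV_{j+1}$ has a $k$-ary term $g$ with $\varphi_{j+1}(g)\simeq b$, such that $g(t)=a(t)$ for every tuple $t$ of $\cV_j$-terms in $S$.
\end{quote}
Indeed, $b$ lifts along $p_j$ to a map $U^k\to R_j$ extending $a$, and we compose this map with $\rho_j$.
\end{Text}

\begin{Theorem}\label{strict}
Let $T$ be a pointed theory. Let $\varphi\colon\cV\to T$ be as in \ref{tower}, and let $\cW\subseteq\cV$ be the subvariety defined by $s(x)=0$.
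\begin{enumerate}
\item The functor $\varphi^*\colon\Mod(T)\to\D(\cV)$ is fully faithful. Its image consists of those $X$ with $\pi_0X\in\cW$.
\item The subvariety $\cW$ is closed under extensions and colimits. The image of $\varphi^*$ is closed under all limits and colimits.
\item If $T$ is protomodular, $\cV$ is semi-abelian. With the second choice of $\cV_0$, it is a variety of $\Omega$-groups.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. Let $X\in\D(\cV)$, and suppose that $s$, or merely $s\circ s$, vanishes on $\pi_0X$. We show that the unit $X\to\varphi^*\varphi_!X$ is an equivalence. Let $X_j$ be the restriction of $X$ to $\cV_j$. Since $\D(\cV)=\lim\D(\cV_j)$, we have $\Map(X,\varphi^*Z)=\lim\Map(X_j,\varphi_j^*Z)$, and so $\varphi_!X=\colim\varphi_{j!}X_j$. Put $B_j=Y_{\varphi_j}(X_j)$, with units $\eta_j\colon UX\to B_j$ and transition maps $t_j\colon B_j\to B_{j+1}$. We must prove that $UX\to\colim B_j$ is an equivalence.

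The structure of $X_{j+1}$ gives a retraction $h_j\colon R_j(X_j)\to UX$, namely $\rho_j$ followed by the counit at $X_{j+1}$. The map $t_j$ is induced by the same counit. So Lemma \ref{adjoin}.2 gives $t_jp_j\simeq\eta_{j+1}h_j$. The term $s\circ s$ has no zeros in $\cV_j$, so $p_j\colon R_j(X_j)\to B_j$ is an equivalence by Lemma \ref{acyclic}. With $r_j=h_jp_j^{-1}$, we get
$$r_j\eta_j\simeq\id,\qquad \eta_{j+1}r_j\simeq t_j.$$
Thus $\colim B_j$ is the colimit of $B_0\to UX\to B_1\to UX\to\cdots$. The cofinal subsequence formed by the copies of $UX$ consists of equivalences, and the claim follows.

For $Z\in\Mod(T)$ we have $\pi_0\varphi^*Z\in\cW$, because $\varphi(s)\simeq0$. So the unit at $\varphi^*Z$ is an equivalence. As $\varphi^*$ is conservative, the triangle identity shows that the counit at $Z$ is an equivalence. This proves 1.

2. If $E$ is an extension of two algebras of $\cW$, then $s\circ s$ vanishes on $E$. By the argument above, $E$ is in the image of $\varphi^*$, so $E\in\cW$.

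Let $t$ be a $k$-ary term of $\cV_j$, and let $S\subseteq U^{2k}$ be the union of the images of the maps (\ref{e01}). This is a wedge $U^k\vee U^k$. Let $a$ be $s\circ t$ on the image of $e_1$ and $0$ on that of $e_0$. Then $\eta a$ is null, and $(**)$ with $b=0$ gives a term $g$ such that
$$g(x,s(x_1),\dots,s(x_k))=s(t(x)),\qquad g(x,0)=0.$$
Hence, in every $\cV$-algebra, the elements annihilated by $s$ form a subalgebra. So $\cW$ is closed under colimits. The image of $\varphi^*$ is then closed under colimits because $\pi_0$ preserves them, and under limits because $\varphi^*$ is a right adjoint.

3. With the second choice of $\cV_0$, the variety $\cV$ is pointed and has group terms. So it is a variety of $\Omega$-groups, and in particular semi-abelian. Consider the first choice, and let $\alpha_i,\theta$ be operations of $T$ as in (\ref{BJ}). Applying $(**)$ to the diagonal of $U^2$, we obtain terms $\tilde\alpha_i$ of $\cV_1$ lifting $\alpha_i$, with $\tilde\alpha_i(x,x)=0$. The map of $\cV_1$-functors
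$$U^2\to U^{r+2},\qquad (x,y)\mapsto(d(x,y),\tilde\alpha_1(x,y),\dots,\tilde\alpha_r(x,y),y)$$
is a monomorphism, since free $\cV_1$-algebras are free over $\cV_0$. Apply $(**)$ to its image, with $a$ given by $x$ and $b(z_0,\dots,z_r,y)=\theta(z_1,\dots,z_r,y)$. We obtain a term $\tilde\theta$ such that
$$\tilde\theta(d(x,y),\tilde\alpha_1(x,y),\dots,\tilde\alpha_r(x,y),y)=x.$$
So $\cV$ satisfies (\ref{BJ}), with $r+1$ binary terms.
\end{proof}

\section{The embedding theorem for homological $\infty$-categories}

Throughout this section, $\cC$ is a small homological $\infty$-category in which each object is truncated.

The $\infty$-category $\Pro(\cC)$ is the opposite of a compactly generated one, so it has all limits and colimits. The inclusion of $\cC$ preserves finite limits. A diagram in $\Pro(\cC)$ indexed by a finite poset is a cofiltered limit of diagrams in $\cC$, and this limit can be indexed by a directed poset \cite[5.3.5.15 and 5.3.1]{HTT}.

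\begin{Lemma}\label{pro}
The $\infty$-category $\Pro(\cC)$ is homological, and the image of a cofiltered limit of arrows of $\cC$ is the limit of their images. An arrow $f\colon X\to Y$ is a cover if and only if, for every $g\colon Y\to Z$ with $Z\in\cC$ and every subobject $S$ of $Z$ in $\cC$, the arrow $g$ factors through $S$ whenever $gf$ does. Covers are closed under cofiltered limits, products and transfinite towers.
\end{Lemma}

\begin{proof}
Let $e$ be a cofiltered limit of covers $e_i$ of $\cC$. Its \v Cech nerve is the limit of their \v Cech nerves. Mapping into an object of $\cC$, which is truncated, and using \ref{conn}.4, we see that $e$ is an effective epimorphism. A limit of monomorphisms is a monomorphism. So levelwise factorization gives image factorizations in $\Pro(\cC)$. They are stable under pullback, as one sees by writing a cospan as a limit of cospans of $\cC$. Thus $\Pro(\cC)$ is regular.

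It also follows that every subobject of $Y$ is an intersection of subobjects $g^{-1}(S)$, with $g$ and $S$ as in the statement. This gives the criterion for covers. The criterion passes to cofiltered limits. Products and transfinite towers are obtained from finite products, composites and cofiltered limits.

Let $B\to E\to B$ compose to the identity. Write this diagram as a limit of diagrams $B_i\to E'_i\to B'_i$ in $\cC$, and put $E_i=B_i\times_{B'_i}E'_i$. Then $E\to B$, with its section, is the limit of the split epimorphisms $E_i\to B_i$. Its kernel $K$ is the limit of their kernels $K_i$. Suppose that $g^{-1}(S)\subseteq E$ contains $K$ and $B$. For a suitable $i$, the arrow $g$ comes from an arrow $g_i\colon E_i\to Z$ such that $g_i^{-1}(S)$ contains $K_i$ and $B_i$. Then $g_i^{-1}(S)=E_i$, so $g^{-1}(S)=E$.
\end{proof}

An object $P$ is \emph{projective} if $\Map(P,-)$ sends covers to maps which are surjective on $\pi_0$. The usual proofs of Barr's theorem only need this property for the covers of $\cC$. We need it for all covers of $\Pro(\cC)$, and we obtain it from protomodularity.

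\begin{Proposition}\label{proj}
Every object of $\Pro(\cC)$ is covered by a projective object.
\end{Proposition}

\begin{proof}
Let $\kappa$ be an infinite cardinal bounding the number of subobjects in $\cC$ of each object of $\cC$. The \emph{size} of an arrow of $\Pro(\cC)$ is the least cardinality of a directed poset indexing an inverse system of arrows of $\cC$ with that limit.

$\bullet$ \emph{Every $X$ is covered by an object $P$ which is projective for covers of size at most $\kappa$.} Up to equivalence, these covers form a set. Build a continuous tower $(P_a)_{a<\kappa^+}$ with $P_0=X$ as follows. For each such cover $Y'\to Y$ and each homotopy class of arrows $P_a\to Y$, form the pullback $P_a\times_YY'$. Let $P_{a+1}$ be the product of all these pullbacks over $P_a$. By Lemma \ref{pro}, the limit $P$ covers $X$. Each $Y$ is the limit of a diagram in $\cC$ of cardinality at most $\kappa$. So every arrow $P\to Y$ factors through some $P_a$, and therefore lifts to $Y'$.

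$\bullet$ \emph{Such a $P$ is projective.} Let $X\to Y$ be a cover of size $\lambda>\kappa$, and assume that $P$ is projective for covers of smaller size. Write $X\to Y$ as the limit of arrows $X_i\to Y_i$ of $\cC$, indexed by a directed poset $I$ with $|I|=\lambda$. Replacing $Y_i$ by the image, we may assume that these are covers. Let $F_i$ be their kernels. For a directed $J\subseteq I$, write $X_J,Y_J,F_J$ for the limits over $J$.

Call a directed subset $J$ \emph{good} if it has the following property: whenever $j\in J$ and $S$ is a subobject of $F_j$ through which $F_i\to F_j$ factors for some $i\ge j$, there is such an $i$ in $J$. If $J$ is good and $J\subseteq J'$ with $J'$ directed, then $F_{J'}\to F_J$ satisfies the criterion of Lemma \ref{pro}, so it is a cover. Unions of chains of good subsets are good. Every subset $L$ is contained in a good subset of cardinality at most $|L|+\kappa$, obtained by adding upper bounds and witnesses countably many times. Hence $I$ is the union of a continuous chain $(J_a)_{a<\lambda}$ of good subsets of cardinality less than $\lambda$.

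The objects $Z_a=X_{J_a}\times_{Y_{J_a}}Y$ form a continuous tower over $Y$ with limit $X$. The arrow $Z_0\to Y$ is a pullback of a cover of size less than $\lambda$. With $J=J_a$ and $J'=J_{a+1}$, the arrow $Z_{a+1}\to Z_a$ is a pullback of
$$u\colon X_{J'}\to X_J\times_{Y_J}Y_{J'}.$$
This arrow lies over $Y_{J'}$ and induces the cover $F_{J'}\to F_J$ on kernels. By Lemma \ref{five}, it is a cover. It is the limit of the arrows $X_{j'}\to X_j\times_{Y_j}Y_{j'}$ over the directed poset of pairs $j\le j'$ in $J\times J'$, so its size is less than $\lambda$. An arrow $P\to Y$ can therefore be lifted along the whole tower.
\end{proof}

\begin{Text}\label{Phi}
Using Proposition \ref{proj}, choose a small full subcategory $\cP\subseteq\Pro(\cC)$ which contains $\cC$, is closed under finite limits and finite coproducts, and contains a projective covering each of its objects. Let $\mu$ be an infinite cardinal bounding the number of objects of $\cP$. Let $(P_j)_{j\in J}$ be a family of projectives of $\cP$ in which each of them occurs $\mu$ times, and put $P=\coprod_jP_j$. Then $P$ is projective, and each $P_j$ is a retract of $P$ because $\Pro(\cC)$ is pointed.

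Let $T$ be the pointed theory opposite to the $\infty$-category of finite copowers of $P$. Mapping out of these copowers defines a functor
$$\Phi\colon\Pro(\cC)\to\Mod(T),\qquad U\Phi X=\Map(P,X).$$
It preserves limits and covers, and it sends the finite copowers of $P$ to the finitely generated free models. Passing to retracts, we see that it sends the projectives of $\cP$ to projective models and preserves their finite coproducts.
\end{Text}

\begin{Theorem}\label{embedding}
The theory $T$ is protomodular, and $\Phi$ is fully faithful on $\cP$. Consequently, $\cC$ has a fully faithful regular functor to $\D(\cV)$ for some semi-abelian variety $\cV$. If $\cC$ is additive, $\cV$ can be taken to be a variety of $\Omega$-groups.
\end{Theorem}

\begin{proof}
\hfill

$\bullet$ \emph{Protomodularity.} For each $j$, the kernel $K_j$ of the codiagonal $P_j+P_j\to P_j$ is in $\cP$. By the choice of the family, there is an injection $j\mapsto j'$ of $J$ into itself such that $P_{j'}$ covers $K_j$. Let $\alpha_j\colon P_{j'}\to P_j+P_j$ be the resulting arrow. Together with the second coproduct injection, it gives an arrow $P_{j'}+P_j\to P_j+P_j$, which is a cover since $\Pro(\cC)$ is protomodular. So the first injection lifts to some $\theta_j\colon P_j\to P_{j'}+P_j$.

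For the functors $M_j=\Map(P_j,-)$, this gives natural maps $\alpha_j\colon M_j^2\to M_{j'}$ and $\theta_j\colon M_{j'}\times M_j\to M_j$ with $\alpha_j(x,x)\simeq0$ and $\theta_j(\alpha_j(x,y),y)\simeq x$. On $\Map(P,-)=\prod_jM_j$, put
$$\alpha(x,y)_{j'}=\alpha_j(x_j,y_j),\qquad\theta(z,y)_j=\theta_j(z_{j'},y_j),$$
the remaining coordinates of $\alpha$ being $0$. These operations of $T$ satisfy (\ref{BJ}).

$\bullet$ \emph{Full faithfulness.} Consider $c_X\colon\Map(X,Y)\to\Map(\Phi X,\Phi Y)$ for $X\in\cP$. As $\Phi$ preserves limits, we may assume that $Y\in\cC$. Then there is a $k$ such that all $c_X$ are $k$-truncated. Also, $c_X$ is an equivalence when $X$ is a retract of $P$.

Cover $X$ by a projective of $\cP$, and let $C_\bullet$ be the \v Cech nerve. It lies in $\cP$, and $\Phi$ preserves its realization, so $c_X=\Tot c_{C_\bullet}$. A fibre of $c_X$ is thus the totalization of a cosimplicial $k$-truncated space which is contractible in degree $0$. If $k\ge-1$, such a totalization is $(k-1)$-truncated, since each map $\Tot_l\to\Tot_{l-1}$ with $l\ge1$ is. By descending induction on $k$, all $c_X$ are equivalences.

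$\bullet$ \emph{Conclusion.} Compose $\Phi$ with the functor $\varphi^*$ of Theorem \ref{strict}. If $\cC$ is additive, so is $T$. Its models are then naturally grouplike $E_\infty$-spaces \cite{GGN}, so $T$ receives a morphism from the theory of groups.
\end{proof}

\section{Identifying the image of the embedding}

In this section $\cC$ is small, homological and exact of level $n\le\omega$, except in the statement of Theorem \ref{main}.

We keep the notation of Section 4 and identify $\cC\subseteq\cP\subseteq\Mod(T)\subseteq\D(\cV)$ with full subcategories. Realizations are taken in $\Mod(T)$, where Lemma \ref{realization} applies. For an arrow $Z\to B$ of models, we write $Z\to\tau_k^BZ\to B$ for its ($k$-connected, $k$-truncated)-factorization, and we omit $B$ when $B=0$. Exactness of $\cC$ will be used in the following form.
\begin{quote}
$(\dagger)$ If $Y\to X$ is a cover in $\D_n(\cV)$, and $Y$ and $Y\times_XY$ are in $\cC$, then $X\in\cC$.
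\end{quote}
Indeed, the \v Cech nerve is then a groupoid object of $\cC$ which is effective in $\cC$, and the regular inclusion preserves its quotient.

\begin{Lemma}\label{trunc}
Let $k$ be an integer with $-2\le k\le n$.
\begin{enumerate}
\item If $Y_\bullet\to B$ is an augmented simplicial object of $\cC$, then $\tau_k^B|Y_\bullet|\in\cC$.
\item If $Y_\bullet\to B$ is the limit in $\Mod(T)$ of a cofiltered system of augmented simplicial objects $Y^i_\bullet\to B^i$ of $\cC$, then $\tau_k^B|Y_\bullet|\simeq\lim\tau_k^{B^i}|Y^i_\bullet|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both claims are trivial for $k=-2$, and we proceed by induction. For any augmented simplicial model $Y_\bullet\to B$ and any $k\ge-1$, the arrow $Y_0\to X=\tau_k^B|Y_\bullet|$ is a cover. The d\'ecalage $\Dec Y_\bullet=Y_{\bullet+1}$ has realization $Y_0$, and it maps to $Y_\bullet$ by degreewise split epimorphisms. Put $Z_\bullet=\Dec Y_\bullet\times_{Y_\bullet}Y_0$ and $B'=Y_0\times_BY_0$. By Lemma \ref{realization}, $|Z_\bullet|=Y_0\times_{|Y_\bullet|}Y_0$. In
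$$Y_0\times_{|Y_\bullet|}Y_0\to Y_0\times_XY_0\to B',$$
the arrows are pullbacks of the diagonals of $|Y_\bullet|\to X$ and of $X\to B$. So the first is $(k-1)$-connected and the second is $(k-1)$-truncated. Hence
\begin{equation}\label{kp}
Y_0\times_XY_0\simeq\tau_{k-1}^{B'}|Z_\bullet|.
\end{equation}

1. The augmented object $Z_\bullet\to B'$ lies in $\cC$. By induction and (\ref{kp}), $Y_0\times_XY_0\in\cC$. Since $X\in\D_n(\cV)$, we conclude by $(\dagger)$.

2. Put $X^i=\tau_k^{B^i}|Y_\bullet^i|$. By 1, the $Y_0^i\to X^i$ are covers in $\cC$. Their limit in $\Pro(\cC)$ is a cover, and $\Phi$ preserves limits and covers. So $Y_0\to\lim X^i$ is a cover. The formation of $Z_\bullet\to B'$ commutes with limits. By induction and (\ref{kp}), the comparison $X\to\lim X^i$ therefore identifies the \v Cech nerves of the two covers with domain $Y_0$. So it is an equivalence.
\end{proof}

\begin{Lemma}\label{approx}
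Let $Q_\bullet\to B$ be an augmented simplicial object of $\Pro(\cC)$ with $B\in\cC$. Then $Q_\bullet$ is the limit of a cofiltered system of simplicial objects $Y_\bullet^i$ of $\cC$ over $B$.
\end{Lemma}

\begin{proof}
Let $I$ be the $\infty$-category of arrows $Q_\bullet\to Y_\bullet$ with $Y_\bullet$ a simplicial object of $\cC$. It is small and has finite limits, so it is cofiltered. For every simplicial object $N_\bullet$ of $\cC$, the Yoneda lemma gives $\colim_{I^{\rm op}}\Map(Y_\bullet,N_\bullet)=\Map(Q_\bullet,N_\bullet)$. Evaluation in degree $k$ has a right adjoint, which sends $N$ to the simplicial object $[j]\mapsto N^{\Delta([k],[j])}$. These products are finite, so the formula is the same in $\cC$ and in $\Pro(\cC)$. Taking this for $N_\bullet$, we get $\colim\Map(Y_k,N)=\Map(Q_k,N)$ for all $N\in\cC$. Thus $Q_k=\lim Y_k$. Finally, replace $I$ by its slice over the augmentation $Q_\bullet\to B$.
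\end{proof}

\begin{Lemma}\label{resolution}
Let $X\to B$ be a cover in $\Mod(T)$ whose codomain $B$ and kernel $F$ are in $\cC$. Then $X\simeq|Q_\bullet|$ for a simplicial object $Q_\bullet$ consisting of projectives of $\cP$.
\end{Lemma}

\begin{proof}
Let $M\to B$ be any cover in $\Mod(T)$ with kernel in $\cP$. Cover $B$ and the kernel by projectives $Q'$ and $Q''$ of $\cP$, and lift $Q'\to B$ to $M$. By Lemma \ref{five}, $Q'+Q''\to M$ is a cover. So $M$ is covered by a projective of $\cP$.

We now build a hypercover of $X$ by the usual induction on latching and matching objects (as in the proof of \cite[7.2.1.4]{HA}). Cover $X$ by a projective $Q_0$ of $\cP$. Suppose that $Q_j$ has been constructed for $j<k$, and let $L_k\to M_k$ be the arrow from the latching object to the matching object, formed over $X$. The object $L_k$ is a finite coproduct of the projectives chosen earlier. The arrow $M_k\to B$ is a cover, because $Q_0\to B$ factors through it. Its kernel is the matching object of $Q_\bullet\times_XF$ over $F$. Each $Q_j\times_XF$ is the kernel of $Q_j\to B$, so this matching object is a finite limit of objects of $\cP$, and it lies in $\cP$. Hence $M_k$ is covered by a projective $N_k$ of $\cP$, and we put $Q_k=L_k+N_k$.

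The result is a hypercover on underlying spaces, so $|Q_\bullet|\simeq X$ by \cite[6.5.3.11]{HTT}.
\end{proof}

\begin{Proposition}\label{extensions}
The subcategory $\cC$ is closed under extensions in $\Mod(T)$: in the situation of Lemma \ref{resolution}, $X\in\cC$.
\end{Proposition}

\begin{proof}
Choose a finite $m\le n$ such that $B$ and $F$ are $m$-truncated. Then $X$ is $m$-truncated too: each fibre of $UX\to UB$ is a retract of a power of $UF$, by means of the operations (\ref{BJ}). Take $Q_\bullet$ as in Lemma \ref{resolution}, and write $Q_\bullet=\lim Y^i_\bullet$ over $B$ as in Lemma \ref{approx}. By Lemma \ref{trunc}, the objects $X^i=\tau_m^B|Y^i_\bullet|$ are in $\cC$. They are $m$-truncated, and they receive compatible arrows from $X=|Q_\bullet|$ over $B$.

Let $K_\bullet$ and $K^i_\bullet$ be the kernels of $Q_\bullet\to B$ and $Y^i_\bullet\to B$, so that $K_\bullet=\lim K^i_\bullet$ in $\Pro(\cC)$. Since colimits of spaces are stable under pullback, $F=|K_\bullet|$, and the kernel of $X^i\to B$ is $F^i=\tau_m|K^i_\bullet|$. For an $m$-truncated $N\in\cC$, fact \ref{conn}.4 and Theorem \ref{embedding} give
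$$\colim_i\Map(F^i,N)=\colim_i\Tot\Map(K^i_\bullet,N)=\Tot\Map(K_\bullet,N)=\Map(F,N).$$
So the arrows $F\to F^i$ form an equivalence of pro-objects.

Let $\cE$ be a small full subcategory of truncated objects of $\Mod(T)$ which contains $\cC$ and $X$ and is closed under finite limits and subobjects. It is homological, and hence so is $\Pro(\cE)$, by Lemma \ref{pro}. In $\Pro(\cE)$, the arrow from $X$ to the pro-object $(X^i)$ lies over $B$, is $m$-truncated and is an equivalence on kernels. By Lemma \ref{five}, it is an equivalence. Its inverse is represented by an arrow $X^i\to X$, so $X$ is a retract of some $X^i\in\cC$.

A retract is the limit of a diagram indexed by the simplicial set $\mathrm{Idem}$ of \cite[4.4.5]{HTT}, whose skeleta are finite. For $m$-truncated objects, this limit can be computed on a finite skeleton. As $\cC$ is closed under finite limits, $X\in\cC$.
\end{proof}

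\begin{Theorem}\label{main}
Let $0\le n\le\omega$. For a small $\infty$-category $\cC$, the following conditions are equivalent.
\begin{enumerate}
\item $\cC$ is homological and exact of level $n$.
\item There are a semi-abelian variety $\cV$ and a weak Serre subcategory $\cA\subseteq\cV$ such that $\cC\simeq\D_n(\cV;\cA)$.
\end{enumerate}
In this case $\cA$ is equivalent to the category of discrete objects of $\cC$. If $\cC$ is additive, $\cV$ can be taken to be a variety of $\Omega$-groups.
\end{Theorem}

\begin{proof}
Condition 2 implies condition 1 by Proposition \ref{easy}. Assume 1, take $\cV$ from Theorem \ref{embedding}, and let $\cA\subseteq\cW\subseteq\cV$ consist of the discrete objects of $\cC$.

$\bullet$ \emph{$\cA$ is a weak Serre subcategory.} It is closed under finite limits. Let $K\to E\to B$ be a short exact sequence of $\cV$. If $K,B\in\cA$, then $E\in\cW$ by Theorem \ref{strict}.2. So $E\in\Mod(T)$, and $E\in\cA$ by Proposition \ref{extensions}. If $K,E\in\cA$, then $E\times_BE$ is an extension of $E$ by $K$, so it is in $\cA$. Hence $B\in\cA$ by $(\dagger)$.

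$\bullet$ \emph{$\cC\subseteq\D_n(\cV;\cA)$.} If $X\in\cC$, then $\Omega^kX\in\cC$. Lemma \ref{trunc}, applied to a constant simplicial object, gives $\pi_kX=\tau_0\Omega^kX\in\cC$.

$\bullet$ \emph{$\D_n(\cV;\cA)\subseteq\cC$.} Let $X\in\D_n(\cV;\cA)$. Since $\pi_0X\in\cW$, Theorem \ref{strict}.1 gives $X\in\Mod(T)$. We use induction on a finite $m\le n$ such that $X$ is $m$-truncated, the case $m=0$ being clear. Let $m\ge1$, and let $K$ be the kernel of the cover $X\to\tau_{m-1}X$. Both $\tau_{m-1}X$ and $\Omega K$ are $(m-1)$-truncated with homotopy objects in $\cA$, so they are in $\cC$. As $K$ is connected, $0\to K$ is a cover, and its kernel pair is $\Omega K$. So $K\in\cC$ by $(\dagger)$, and $X\in\cC$ by Proposition \ref{extensions}.
\end{proof}

\begin{Proposition}\label{colimits}
If $n$ is finite and $\cC$ has binary coproducts, then $\cC$ is closed under finite colimits in $\D_n(\cV)$, for the variety $\cV$ constructed above.
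\end{Proposition}

\begin{proof}
Let $X,X'\in\cC$, and choose resolutions $Q_\bullet,Q'_\bullet$ by Lemma \ref{resolution}, with $B=0$. Their coproduct $R_\bullet$ is the same in $\Pro(\cC)$, in $\Mod(T)$ and in $\D(\cV)$, by \ref{Phi} and Theorem \ref{strict}.2. So $Z=\tau_n|R_\bullet|$ is the coproduct of $X$ and $X'$ in $\D_n(\cV)$. Write $R_\bullet=\lim Y^i_\bullet$ as in Lemma \ref{approx}. By Lemma \ref{trunc}, $Z=\Phi\hat Z$, where $\hat Z$ is the pro-object $(\tau_n|Y^i_\bullet|)$ of $\cC$. For $N\in\cC$,
$$\Map(\hat Z,N)=\colim_i\Tot\Map(Y^i_\bullet,N)=\Tot\Map(R_\bullet,N)=\Map(X,N)\times\Map(X',N).$$
So $\hat Z$ is the coproduct of $X$ and $X'$ in $\cC$, and $Z\in\cC$. A pushout is the realization in $\D_n(\cV)$ of a bar construction whose terms are finite coproducts. It therefore lies in $\cC$ by Lemma \ref{trunc}.1.
\end{proof}

\section{Internal groupoids account for two-dimensional and stable exactness}

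We now spell out the results in level $1$ and in level $\omega$.

\begin{Corollary}
A small pointed $(2,1)$-category $\cC$ is exact and protomodular if and only if there are a semi-abelian variety $\cV$ and a weak Serre subcategory $\cA$ such that $\cC$ is biequivalent to the full sub-bicategory of $\Grpd(\cV)[\Sigma^{-1}]$ on the groupoids with $\pi_0$ and $\pi_1$ in $\cA$. In that case, every arrow $f\colon X\to Y$ of $\cC$, with kernel $K$, has an exact sequence of discrete objects
$$\pi_1K\to\pi_1X\to\pi_1Y\to\pi_0K\to\pi_0X\to\pi_0Y,$$
and this is the snail sequence of an internal functor in $\cV$.
\end{Corollary}

\begin{proof}
The first claim follows from Theorem \ref{main} and \ref{fractions}. After replacing $X$ by a weakly equivalent groupoid, $f$ becomes an internal functor. Its strong h-kernel in the sense of \cite{MMV} is the homotopy fibre on underlying groupoids, so it represents $K$. All groupoids in an exact category are proper \cite[3.8]{MMV}, so the snail lemma \cite[Proposition 3.6]{MMV} applies.
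\end{proof}

\begin{Corollary}\label{picard}
There are a variety of $\Omega$-groups $\cV$ and a subvariety $\cW$, equivalent to the category of abelian groups, such that the 2-category of all symmetric categorical groups is biequivalent to the full sub-bicategory of $\Grpd(\cV)[\Sigma^{-1}]$ on the groupoids with $\pi_0\in\cW$. The same statement holds for braided categorical groups.
\end{Corollary}

\begin{proof}
These structures are the 1-truncated models of the theories of grouplike $E_\infty$-spaces and of grouplike $E_2$-spaces. Both theories are pointed, receive a morphism from the theory of groups, and have abelian groups as their discrete models. Apply Theorem \ref{strict} and \ref{fractions}.
\end{proof}

\begin{Text}\label{nonab}
For symmetric categorical groups, the variety $\cV$ cannot be abelian. The hom-groupoids of an additive $(2,1)$-category are canonically symmetric categorical groups, and product-preserving functors respect this structure. If $\cV$ is abelian, the symmetry $x+x\to x+x$ is the identity in every hom-groupoid of $\D_1(\cV)$. It is not the identity when $x$ is the identity functor of the free symmetric categorical group on one generator. So the passage to a semi-abelian base is needed even for the additive case of Theorem \ref{main}.
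\end{Text}

\begin{Corollary}
Let $\mathcal T$ be a small stable $\infty$-category with a bounded t-structure. Its heart is equivalent to a weak Serre subcategory $\cA$ of a variety of $\Omega$-groups $\cV$, in such a way that $\mathcal T_{\ge0}\simeq\D_\omega(\cV;\cA)$. In particular, for $A$ and $B$ in the heart and $k\ge0$,
$$\pi_0\Map_{\mathcal T}(A,B[k])\cong H^k\big(\mathrm{Hom}_{\cV}(F_\bullet,B)\big),$$
where $F_\bullet$ is a free simplicial resolution of $A$ in $\cV$.
\end{Corollary}

\begin{proof}
The $\infty$-category $\mathcal T_{\ge0}$ is prestable and finitely complete. By \cite{St}, it is therefore additive and regular, and its groupoid objects are effective. Its objects are truncated, so Theorem \ref{main} applies with $n=\omega$. The object $B$ is an abelian group object of $\cV$. The equivalence preserves loop objects and covers, so it sends $B[k]$ to the Eilenberg--Mac Lane object $K(B,k)$. Homotopy classes of maps $A\to K(B,k)$ form the Quillen cohomology group on the right-hand side.
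\end{proof}

\end{document}
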